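\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\av}{av}

\title{Subtree roots and mean subtree orders of graphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a connected graph of order $n\ge2$, we prove that every root of the subtree polynomial has modulus at most $1+\sqrt[n-1]{n-1}$. This is the sharp bound that Brown and Mol conjectured for trees. The main tool is a Lee--Yang theorem for subtrees of graphs without bridges. We also disprove the edge contraction conjecture of Cambie, Jooken and Wagner, and give a negative answer to their question comparing subtrees with connected sets.
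\end{abstract}

{\small\noindent 2020 Mathematics Subject Classification. Primary 05C31, 05C05\\
Keywords: subtree polynomial, Lee--Yang theorem, mean subtree order}

\section{Introduction}\label{sec:intro}

Jamison~\cite{J83,J84} introduced the generating function of the subtrees of a tree in order to study their mean order. Chin, Gordon, MacPhee and Vincent~\cite{CGMV} carried both notions over to arbitrary graphs, where a \emph{subtree} is any nonempty subgraph that is a tree, whether induced or not. Writing $\abs T$ for the number of vertices of $T$, the \emph{subtree polynomial} and the \emph{mean subtree order} of a graph $G$ are
$$S(G;x)=\sum_T x^{\abs T}\qquad\text{and}\qquad \mu(G)=\frac{S'(G;1)}{S(G;1)},$$
where $T$ ranges over the subtrees of $G$. The roots of $S(G;x)$ are the \emph{subtree roots} of $G$. Restricting the sum to subtrees that contain a vertex $v$ gives the \emph{local subtree polynomial} at $v$. We also use a multivariate version. Given a complex weight $x_u$ for each vertex $u$, let
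$$P(G,v;\mathbf x)=\sum_{T\ni v}\ \prod_{u\in V(T)\setminus\{v\}}x_u.$$

The subtree roots of trees were studied in~\cite{BM20,JMW}, and those of dense graphs in~\cite{WW}. These results leave open how large the subtree roots of an arbitrary connected graph can be. We give a sharp answer, and then settle two problems from~\cite{CJW} on the mean subtree order.

Brown and Mol~\cite{BM20} showed that the roots of a local subtree polynomial of a tree have modulus less than $2$. For graphs without bridges we obtain the unit disk, in a multivariate form that resembles the theorem of Lee and Yang~\cite{LY}.

\begin{restatable}{theorem}{leeyang}\label{thm:LY}
Let $v$ be a vertex of a connected graph $G$ without bridges. If $\abs{x_u}\ge1$ for all $u\ne v$, then
$$\abs{P(G,v;\mathbf x)}\ge1.$$
In particular, all roots of the local subtree polynomial at $v$ lie in the open unit disk.
\end{restatable}

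For the subtree roots of a tree, Brown and Mol proved the bound $1+\sqrt[3]{3}$ and conjectured the bound $1+\sqrt[n-1]{n-1}$, where $n$ is the order. Jin, Ma and Wang~\cite{JMW} recently confirmed the conjecture. We show that it holds for every connected graph.

\begin{restatable}{theorem}{rootbound}\label{thm:roots}
Let $G$ be a connected graph of order $n\ge2$ with $\beta$ bridges. For every complex $x$ with $\abs x\ge2$,
$$\abs{S(G;x)}\ge\abs x\left((\abs x-1)^{n-1}-\beta\right).$$
Consequently, every subtree root of $G$ has modulus at most $1+\sqrt[n-1]{n-1}\le1+\sqrt[3]{3}$. A root of modulus $1+\sqrt[n-1]{n-1}$ exists if and only if $G$ is a star of even order.
\end{restatable}

Not every theorem on trees survives the presence of cycles. Jamison~\cite{J84} conjectured that contracting an edge of a tree lowers the mean subtree order by at least $\frac13$, which was proved in~\cite{LXWW,W24}. Cambie, Jooken and Wagner~\cite[Sec.~1]{CJW} conjectured the same for all connected graphs. They also asked whether $\mu(G)\ge\av(G)$ for every connected graph $G$, where $\av(G)$ is the average size of a nonempty vertex set inducing a connected subgraph. Both inequalities fail, by an amount linear in the order.

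\begin{restatable}{theorem}{means}\label{thm:means}
There are connected simple graphs of order $n\to\infty$ of each of the following kinds.
\begin{enumerate}
\item Graphs $G$ with one cycle and a pendant edge $e$ such that $\mu(G/e)-\mu(G)=\left(\frac1{570}+o(1)\right)n$.
\item Graphs $G$ with two cycles such that $\av(G)-\mu(G)=\left(\frac2{6105}+o(1)\right)n$.
\end{enumerate}
\end{restatable}

\subsection{Related Results}

The closest predecessor of Theorem~\ref{thm:roots} is the following. We use it only for the case of equality.

\begin{theorem}[\cite{JMW}]\label{thm:JMW}
Every subtree root of a tree of order $n\ge2$ has modulus at most $1+\sqrt[n-1]{n-1}$. The tree has a root of this modulus if and only if it is a star and $n$ is even.
\end{theorem}

The proofs in~\cite{BM20,JMW} rely on a product formula over the branches at a vertex, which has no counterpart inside a $2$-connected graph. The only published bound that we know of for graphs with cycles is due to Wagner and Wang.

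\begin{theorem}[\cite{WW}]
Fix $\alpha>0$ and $C>6$. For large $n$, the subtree roots of a connected simple graph of order $n$ and minimum degree at least $\alpha n$ have modulus at most $C/(\alpha\log n)$.
\end{theorem}

Connected vertex sets behave very differently. For trees they have the same generating function as subtrees, but over all connected graphs the roots of that generating function are dense in the plane~\cite{BM16}.

Our proof of Theorem~\ref{thm:LY} combines two classical ideas. One is the energy argument behind the half-plane property of the spanning tree polynomial (see~\cite{COSW}). The other is the comparison of the extreme coefficients of a zero-free polynomial, as in Asano contraction~\cite{A,R}.

\medskip\noindent
{\bf Outline:} Section~\ref{sec:notation} fixes notation and collects elementary facts. We prove Theorem~\ref{thm:LY} in Section~\ref{sec:LY}, Theorem~\ref{thm:roots} in Section~\ref{sec:roots} and Theorem~\ref{thm:means} in Section~\ref{sec:means}. The last section records a consequence and states what remains open.

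\section{Notation and Definitions}\label{sec:notation}

Graphs are finite and have no loops. We allow parallel edges, because one of our inductions contracts edges. The contraction $G/e$ keeps parallel edges and discards loops; for a pendant edge neither can arise. Two vertices joined by at least two edges count as a $2$-connected graph, so every block with an edge is either a bridge or $2$-connected.

For a block $B$ of a connected graph $G$ and a vertex $w$ of $B$, let $G_w$ be the component of $G-E(B)$ containing $w$. A subtree of $G$ that meets $B$ consists of a subtree $T$ of $B$ together with, for each $w\in V(T)$, a subtree of $G_w$ containing $w$. Hence, for $v\in V(B)$,
\begin{equation}\label{eq:block}
P(G,v;\mathbf x)=P(G_v,v;\mathbf x)\,P(B,v;\tilde{\mathbf x}),\qquad\text{where }\tilde x_w=x_wP(G_w,w;\mathbf x).
\end{equation}

We use $2$-connectivity only through the next lemma.

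\begin{lemma}\label{lem:orient}
Let $r$ be a vertex of a $2$-connected graph $B$. The edges can be directed so that $B-r$ has no directed cycle and every vertex other than $r$ has an incoming and an outgoing edge.
\end{lemma}

\begin{proof}
Let $rs$ be an edge. By the $st$-numbering theorem~\cite{LEC}, the vertices can be ordered with $r$ first and $s$ last so that every other vertex has both an earlier and a later neighbor. Direct one edge from $s$ to $r$, and all other edges from their earlier to their later end. Since $s$ has degree at least $2$, it also has an incoming edge.
\end{proof}

Let $W$ be a finite set with a distinguished element $r$. A \emph{form on $W$} is a bilinear form $M(\psi,\varphi)$, not necessarily symmetric, on the functions $W\to\C$ that vanish at $r$. Its determinant is taken in the standard basis, and equals $1$ if $W=\{r\}$. If $\re M(\bar\varphi,\varphi)>0$ for all $\varphi\ne0$, then $\det M\ne0$. For an edge $e$ from $a$ to $b$ we write $\nabla_e\varphi=\varphi(b)-\varphi(a)$.

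\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If a polynomial $F$ of degree at most $d$ has no root in $\abs t<1$, then its coefficient of $t^d$ has modulus at most $\abs{F(0)}$.
\item[(b)] Let $M$ be a form on $W$, let $u\in W\setminus\{r\}$ and let $a,b\in W\setminus\{u\}$. The determinant of
$$M(\psi,\varphi)+t\,(\psi(a)-\psi(u))(\varphi(b)-\varphi(u))$$
is affine in $t$. The coefficient of $t$ is the determinant of the form on $W\setminus\{u\}$ obtained from $M$ by substituting $\psi(u)=\psi(a)$ and $\varphi(u)=\varphi(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), either the coefficient is zero, or $F(0)$ is, up to sign, this coefficient times the product of the roots. For (b), replace the coordinates $\psi(u)$ and $\varphi(u)$ by $\psi(u)-\psi(a)$ and $\varphi(u)-\varphi(b)$. Both changes have determinant $1$. Afterwards $t$ occurs only in the diagonal entry of $u$, and the cofactor of that entry is the stated determinant.
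\end{proof}

\section{Graphs without bridges}\label{sec:LY}

The goal of this section is
\leeyang*

By the matrix-tree theorem, $P(G,v;\mathbf x)$ is a weighted sum of determinants, one for each set of omitted vertices. We remove the option of omitting a vertex, one vertex at a time, and compensate by perturbing the determinants. The main task is to find a class of perturbations for which this can be repeated.

\subsection{Networks}

Let $G$ be a graph with directed edges, vertex set $V$ and root $r$, and let $U\subseteq V\setminus\{r\}$. We call the vertices in $U$ \emph{optional} and all others \emph{fixed}. An edge is \emph{essential} if it joins a fixed vertex to an optional vertex $u$ and is either the only incoming or the only outgoing edge of $u$.

\begin{definition}[network]
A \emph{network} $\cN$ consists of $G$, $r$ and $U$ as above, complex numbers $h_u$ with $\abs{h_u}<1$ for $u\in U$, edge weights $c_e$, and a form $K$ on the set of fixed vertices, subject to the following conditions.
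\begin{enumerate}
\item[(N1)] $G[U]$ has no directed cycle, and every optional vertex has an incoming and an outgoing edge in $G$.
\item[(N2)] Every edge satisfies $\re c_e>\frac12$. An edge with an optional end has weight $1$ unless it is essential.
\item[(N3)] $\re K(\bar\varphi,\varphi)>0$ for all $\varphi\ne0$.
\end{enumerate}
\end{definition}

For $X\subseteq U$ we put $h^X=\prod_{u\in X}h_u$ and define a form on $V\setminus X$ by
$$M_X(\psi,\varphi)=K(\psi,\varphi)+\sum_{e\in E(G-X)}c_e\,\nabla_e\psi\,\nabla_e\varphi.$$
The \emph{partition function} of the network is
$$Z(\cN)=\sum_{X\subseteq U}h^X\det M_X.$$
It does not depend on the directions of the edges. It is affine in each $c_e$, since $c_e$ multiplies a form of rank at most one. If $K=0$, then $\det M_X$ is the weighted number of spanning trees of $G-X$.

The induction needs one further kind of term.

\begin{definition}[marked network]
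A \emph{marked network} has, in addition to the data of a network, a linear functional $\ell$ on the functions on the fixed vertices, and a directed path $u_0u_1\cdots u_{m+1}$ with $m\ge1$. The vertices $u_1,\dots,u_m$ are optional, while $u_0$ and $u_{m+1}$ are fixed and may coincide. Conditions (N1)--(N3) hold, except that the first edge $e_0$ of the path need not have weight $1$. Moreover,
\begin{equation}\label{eq:M}
\re\left(K(\bar\varphi,\varphi)+c_{e_0}\abs\delta^2+\bar\delta\,\ell(\varphi)\right)>\tfrac12\abs\delta^2
\end{equation}
for all $\delta\in\C$ and all $\varphi$ on the fixed vertices with $\varphi(r)=0$ and $(\varphi,\delta)\ne(0,0)$.
\end{definition}

For a marked network, let $u(X)$ be the first vertex among $u_1,\dots,u_{m+1}$ that is not in $X$. Its partition function is defined as before, after adding to $M_X$ the term
\begin{equation}\label{eq:extra}
\bigl(\psi(u(X))-\psi(u_0)\bigr)\,\ell(\varphi).
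\end{equation}

Let $g$ be an edge of an unmarked network that joins a fixed and an optional vertex, and give $g$ any weight with real part greater than $\frac12$. We can then \emph{mark the network at $g$}, as follows. Reverse all edges if necessary, so that $g$ points to its optional end. Continue from $g$ along outgoing edges until a fixed vertex is reached, which is possible by (N1), and take $\ell=0$. Condition~\eqref{eq:M} holds and the term~\eqref{eq:extra} vanishes.

We will prove the following.

\begin{proposition}\label{prop:main}
The partition function of a network, marked or not, is nonzero.
\end{proposition}

We first observe that marking allows us to discard inessential edges.

\begin{lemma}\label{lem:prune}
Let $\cN$ be an unmarked network, and suppose that Proposition~\ref{prop:main} holds for all networks with the same number of optional vertices. If an edge $g$ joins a fixed and an optional vertex and is not essential, then $\cN-g$ is a network and $\abs{Z(\cN-g)}\le\abs{Z(\cN)}$.
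\end{lemma}

\begin{proof}
Deleting $g$ preserves (N1), and essential edges remain essential. Thus $\cN-g$ is a network. Let $Z(y)$ be the partition function when $g$ has weight $y$. Then $Z(1)=Z(\cN)$ and $Z(0)=Z(\cN-g)$. Marking at $g$ shows that $Z(y)\ne0$ whenever $\re y>\frac12$. So the affine function $Z(y)$ is constant, or its root is at least as close to $0$ as to $1$. In both cases $\abs{Z(0)}\le\abs{Z(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on $\abs U$. If $U=\emptyset$, the network is unmarked and $Z=\det M_\emptyset$. This is nonzero, because (N2) and (N3) give $\re M_\emptyset(\bar\varphi,\varphi)>0$ for $\varphi\ne0$.

Now let $U\ne\emptyset$. A source of $G[U]$ has an incoming edge from a fixed vertex, so we may assume that $\cN$ is marked. Write $u=u_1$ and $w=u_2$, and let $f$ be the edge of the marked path from $u$ to $w$. The edge $e_0$ enters $u$ and $f$ leaves it, so no other edge at $u$ is essential. Hence all other edges at $u$ have weight $1$. We split the partition function as $Z(\cN)=Z^++h_uZ^-$, where
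$$Z^+=\sum_{X\subseteq U\setminus\{u\}}h^X\det M_X,\qquad Z^-=\sum_{X\subseteq U\setminus\{u\}}h^X\det M_{X\cup\{u\}}.$$
Since $\abs{h_u}<1$, it suffices to prove that $Z^+\ne0$ and $\abs{Z^-}\le\abs{Z^+}$.

Declare $u$ fixed, delete $e_0$, drop the marking and replace $K$ by
$$K'(\psi,\varphi)=K(\psi,\varphi)+c_{e_0}\nabla_{e_0}\psi\,\nabla_{e_0}\varphi+\nabla_{e_0}\psi\;\ell(\varphi).$$
Condition~\eqref{eq:M} with $\delta=\nabla_{e_0}\varphi$ says that
\begin{equation}\label{eq:slack}
\re K'(\bar\varphi,\varphi)>\tfrac12\abs{\nabla_{e_0}\varphi}^2
\end{equation}
for every nonzero $\varphi$ on the new set of fixed vertices. We therefore obtain an unmarked network with fewer optional vertices. Its partition function is $Z^+$, because $u(X)=u$ when $u\notin X$. By induction, $Z^+\ne0$.

As long as some edge other than $f$ joins $u$ to an optional vertex and is not essential, delete it. By Lemma~\ref{lem:prune}, we arrive at a network $\cN^\circ$ with
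\begin{equation}\label{eq:pruned}
\abs{Z(\cN^\circ)}\le\abs{Z^+}.
\end{equation}
Let $g_1,\dots,g_p$ be the edges of $\cN^\circ$ at $u$ other than $f$. Each has weight $1$, and each is essential or has two fixed ends. The path $u_1u_2\cdots u_{m+1}$ is still present.

For $X\subseteq U\setminus\{u\}$, let $w(X)$ be the first vertex among $u_2,\dots,u_{m+1}$ that is not in $X$. Thus $w(X)=u(X\cup\{u\})$. For $\abs t<1$, let $Z_t$ be the partition function obtained from that of $\cN^\circ$ by giving every $g_i$ the weight $1/(1+t)$ and adding to the form indexed by $X$ the term
\begin{equation}\label{eq:hop}
t\,\bigl(\psi(w(X))-\psi(u)\bigr)\bigl(\varphi(u_0)-\varphi(u)\bigr).
\end{equation}

\begin{claim}\label{clm:nonzero}
We have $Z_t\ne0$ for $\abs t<1$.
\end{claim}

\begin{proof}
Since $\re\frac1{1+t}>\frac12$, the new weights comply with (N2). Put $\gamma=\nabla_{e_0}\varphi$. For $\varphi\ne0$ and any $\delta\in\C$, inequality~\eqref{eq:slack} and $\re c_f>\frac12$ give
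\begin{equation}\label{eq:energy}
\re\left(K'(\bar\varphi,\varphi)+c_f\abs\delta^2-t\bar\delta\gamma\right)>\tfrac12\abs\gamma^2+(\re c_f)\abs\delta^2-\abs\delta\abs\gamma\ge\left(\re c_f-\tfrac12\right)\abs\delta^2.
\end{equation}

If $w$ is fixed, then $w(X)=w$ for all $X$. Delete $f$, and add both its term and~\eqref{eq:hop} to $K'$. The resulting form satisfies (N3), by~\eqref{eq:energy} with $\delta=\nabla_f\varphi$. So $Z_t$ is the partition function of an unmarked network.

If $w$ is optional, then $c_f=1$, since both ends of $f$ were optional in $\cN$. Mark the path $u_1u_2\cdots u_{m+1}$, with first edge $f$ and functional $\ell'(\varphi)=-t\nabla_{e_0}\varphi$. The term~\eqref{eq:extra} of this marking is exactly~\eqref{eq:hop}. Condition~\eqref{eq:M} follows from~\eqref{eq:energy} when $\varphi\ne0$, and from $c_f=1$ when $\varphi=0$. So $Z_t$ is the partition function of a marked network.

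In both cases the optional set is $U\setminus\{u\}$, and the induction hypothesis applies.
\end{proof}

\begin{claim}\label{clm:top}
The function $F(t)=(1+t)^pZ_t$ is a polynomial of degree at most $p+1$, and its coefficient of $t^{p+1}$ is $Z^-$.
\end{claim}

\begin{proof}
Each determinant is affine in the weight of each $g_i$ and in the factor $t$ of~\eqref{eq:hop}. Hence
$$F(t)=\sum_{J\subseteq\{1,\dots,p\}}(1+t)^{p-\abs J}(a_J+tb_J)$$
for constants $a_J$ and $b_J$, where $J$ records which weights occur in a monomial. The coefficient of $t^{p+1}$ is $b_\emptyset$. It is the coefficient of $t$ when all $g_i$ are deleted.

Fix $X\subseteq U\setminus\{u\}$. By Lemma~\ref{lem:basic}(b), the contribution of $X$ to $b_\emptyset$ is $h^X$ times the determinant obtained by substituting $\psi(u)=\psi(w(X))$ and $\varphi(u)=\varphi(u_0)$. Only three terms of the form involve $u$.
\begin{itemize}
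\item The term $c_{e_0}\nabla_{e_0}\psi\,\nabla_{e_0}\varphi$ vanishes, since $\varphi(u)=\varphi(u_0)$.
\item The term of $f$ is absent if $w\in X$. Otherwise $w(X)=w$, and it vanishes since $\psi(u)=\psi(w)$.
\item The term $\nabla_{e_0}\psi\,\ell(\varphi)$ becomes $\bigl(\psi(u(X\cup\{u\}))-\psi(u_0)\bigr)\ell(\varphi)$.
\end{itemize}
The other terms are $K$ and those of the edges of $G-(X\cup\{u\})$, none of which has been altered. The resulting form is thus $M_{X\cup\{u\}}$ for the original marked network $\cN$. Summing over $X$ gives $b_\emptyset=Z^-$.
\end{proof}

By Claims~\ref{clm:nonzero} and~\ref{clm:top}, Lemma~\ref{lem:basic}(a) and~\eqref{eq:pruned},
$$\abs{Z^-}\le\abs{F(0)}=\abs{Z(\cN^\circ)}\le\abs{Z^+}.$$
This completes the induction.
\end{proof}

\subsection{From networks to subtrees}

\begin{proof}[Proof of Theorem~\ref{thm:LY}]
First let $G$ be $2$-connected. By continuity we may assume that $\abs{x_u}>1$ for all $u\ne v$. Take $r=v$, $U=V\setminus\{v\}$, $h_u=1/x_u$, all weights equal to $1$, and the orientation of Lemma~\ref{lem:orient}. The form $K$ lives on the zero space, so (N3) is vacuous. This is a network $\cN$, and the matrix-tree theorem gives $Z(\cN)=h^UP(G,v;\mathbf x)$.

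Delete inessential edges at $v$, one at a time, until all $p$ remaining edges at $v$ are essential. By Lemma~\ref{lem:prune}, this does not increase $\abs Z$. Give each remaining edge at $v$ the weight $1/(1+t)$, and multiply the partition function by $(1+t)^p$. The result is a polynomial in $t$ of degree at most $p$, and by Proposition~\ref{prop:main} it has no root in $\abs t<1$. Its coefficient of $t^p$ is the partition function with all edges at $v$ deleted. This equals $h^U$, since the only subtree through $v$ is then $v$ itself. Lemma~\ref{lem:basic}(a) yields $\abs{h^U}\le\abs{Z(\cN)}$, that is, $\abs{P(G,v;\mathbf x)}\ge1$.

For general $G$ we use induction on the order, the case of one vertex being trivial. Let $B$ be a block containing $v$. Then $B$ is $2$-connected, and each $G_w$ is connected, has no bridges and is smaller than $G$. By induction, $\abs{P(G_v,v;\mathbf x)}\ge1$ and $\abs{\tilde x_w}\ge1$ for $w\ne v$. The result follows from~\eqref{eq:block} and the $2$-connected case.
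\end{proof}

The unit disk cannot be replaced by a smaller disk. Indeed, the local subtree polynomial of the cycle $C_n$ is $\sum_{k=1}^nkx^k$, and the moduli of its $n-1$ nonzero roots have product $1/n$. Nor can the assumption on bridges be dropped: at a leaf of $K_{1,3}$ the local subtree polynomial is $x(1+x(1+x)^2)$, which has a root in $(-2,-1)$.

\section{Bounding the subtree roots}\label{sec:roots}

We now turn to
\rootbound*

Following Brown and Mol~\cite{BM20}, we compare the subtrees that contain a vertex with those that avoid it. In place of their product formula, we contract an edge and control the effect with Proposition~\ref{prop:main}.

Let $e=uv$ be an edge of a graph $G$, and give a subtree $T$ the weight $\prod_{w\in V(T)\setminus\{u,v\}}x_w$. We write
\begin{itemize}
\item $A$ for the total weight of the subtrees containing both $u$ and $v$;
\item $A_e$ for the total weight of the subtrees containing $e$;
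\item $D_v$ for the total weight of the subtrees containing $v$ but not $u$, and $D_u$ for that of the subtrees containing $u$ but not $v$.
\end{itemize}

\begin{lemma}\label{lem:edge}
If $G$ is $2$-connected and $\abs{x_w}>1$ for all $w\notin\{u,v\}$, then
$$\abs A\ge\abs{A_e}\qquad\text{and}\qquad\abs A\ge\tfrac12\abs{A_e}+\max\{\abs{D_u},\abs{D_v}\}.$$
\end{lemma}

\begin{proof}
Take $r=v$, the orientation of Lemma~\ref{lem:orient} and unit weights. Put $h_w=1/x_w$ for $w\notin\{u,v\}$, and let $\pi\ne0$ be the product of these numbers.

Let all vertices other than $v$ be optional, with any $\abs{h_u}<1$. Give $e$ the weight $1+s$, where $\abs s<\frac12$, and mark the network at $e$. Its partition function is $\pi(A+sA_e+h_uD_v)$. By Proposition~\ref{prop:main}, this is nonzero for all such $s$ and $h_u$. Hence $\abs A\ge\frac12\abs{A_e}+\abs{D_v}$. Exchanging the roles of $u$ and $v$ gives the same bound with $D_u$.

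Next let both $u$ and $v$ be fixed, delete $e$, and take $K(\psi,\varphi)=(1+s)\psi(u)\varphi(u)$ with $\abs s<1$. This is a network with partition function $\pi(A+sA_e)$. Hence $\abs A\ge\abs{A_e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:dummy}]
\end{proof}
\vspace{-2\baselineskip}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Fix $x$ with $\abs x\ge2$, give every vertex the weight $x$, and put $\rho=\abs x-1\ge1$. For a vertex $v$ of $G$, let
$$P=\sum_{T\ni v}x^{\abs T-1},\qquad Q=\sum_{T\not\ni v}x^{\abs T-1},$$
so that $S(G;x)=x(P+Q)$. We prove by induction on $n\ge1$ that
\begin{equation}\label{eq:ind}
\abs P\ge\rho^{n-1}\qquad\text{and}\qquad\abs P-\abs Q\ge\rho^{n-1}-\beta.
\end{equation}
For $n=1$ we have $P=1$ and $Q=0$.

Let $n\ge2$ and choose an edge $e=uv$. Put $\varepsilon=1$ if $e$ is a bridge and $\varepsilon=0$ otherwise. The graph $G/e$ has $\beta-\varepsilon$ bridges. Let $P'$ and $Q'$ be the two sums for $G/e$ at the merged vertex. Then
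$$P=xA+D_v,\qquad Q=D_u+Q',\qquad P'=A_e.$$

\begin{claim}\label{clm:step}
We have $\abs{A_e}\le\abs A$, $\abs{D_v}\le\abs A$ and $\abs{A_e}+\abs{D_u}+\abs{D_v}\le2\abs A+\varepsilon$.
\end{claim}

\begin{proof}
Let $B$ be the block containing $e$, and let $p_w=P(G_w,w;\mathbf x)$ for $w\in V(B)$. Each $G_w$ is smaller than $G$, so $\abs{p_w}\ge1$ by induction. Let a superscript $B$ indicate the corresponding quantity in $B$ with vertex weights $xp_w$. As in~\eqref{eq:block},
$$A=p_up_vA^B,\qquad A_e=p_up_vA_e^B,\qquad D_u=p_uD_u^B,\qquad D_v=p_vD_v^B.$$

\textbf{Case 1:} $e$ is not a bridge. Then $B$ is $2$-connected and $\abs{xp_w}>1$, so Lemma~\ref{lem:edge} applies to $B$. Since $\abs{p_u},\abs{p_v}\ge1$, its two inequalities carry over to $G$, and they imply the claim.

\textbf{Case 2:} $e$ is a bridge. Then $A=A_e=p_up_v$, $D_u=p_u$ and $D_v=p_v$. The first two inequalities are clear, and the third is equivalent to $(\abs{p_u}-1)(\abs{p_v}-1)\ge0$.
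\end{proof}

The claim gives $\abs P\ge\abs x\abs A-\abs{D_v}\ge\rho\abs A\ge\rho\abs{P'}\ge\rho^{n-1}$. It also gives
\begin{align*}
\abs P-\abs Q&\ge(\rho+1)\abs A-\abs{D_v}-\abs{D_u}-\abs{Q'}\\
&\ge(\rho-1)\abs A+\abs{A_e}-\varepsilon-\abs{Q'}\\
&\ge(\rho-1)\abs{P'}+\bigl(\abs{P'}-\abs{Q'}\bigr)-\varepsilon\\
&\ge(\rho-1)\rho^{n-2}+\rho^{n-2}-(\beta-\varepsilon)-\varepsilon=\rho^{n-1}-\beta.
\end{align*}
This proves~\eqref{eq:ind}, and with it the lower bound on $\abs{S(G;x)}$.

A subtree root $z$ therefore satisfies $\abs z<2$ or $(\abs z-1)^{n-1}\le\beta\le n-1$. In both cases $\abs z\le1+\sqrt[n-1]{n-1}$, and $k^{1/k}\le\sqrt[3]{3}$ for every positive integer $k$. A root of modulus $1+\sqrt[n-1]{n-1}$ forces $\beta=n-1$, so that $G$ is a tree. The last assertion now follows from Theorem~\ref{thm:JMW}.
\end{proof}

\section{Comparing mean orders}\label{sec:means}

It remains to establish
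\means*

Cambie, Jooken and Wagner~\cite{CJW} showed that Jamison's monotonicity results do not extend to general graphs, and our examples exploit a failure of this kind. A random subtree must break a long cycle somewhere. If we make it less likely to do so on a short arc, it breaks a long arc more often and loses more vertices. We separate the two arcs by vertices with many leaves, a standard way of forcing a vertex into almost all subtrees (see, e.g.,~\cite{CM}).

Let $H$ be a fixed connected simple graph with a vertex $v$. For $m\ge1$, form a cycle from two paths of lengths $4m$ and $2m$ between vertices $y$ and $z$. Attach $k=\lceil\sqrt m\rceil$ leaves to each of $y$ and $z$, and attach $H$ by identifying $v$ with the midpoint of the shorter path. The resulting graph $G_m(H)$ has order $(6+o(1))m$. Put
$$\lambda(w)=\frac{11w+1}{9w+1}.$$

\begin{lemma}\label{lem:cycle}
Suppose that $v$ lies in $w$ subtrees of $H$ and in $w'$ connected vertex sets of $H$. As $m\to\infty$,
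$$\mu(G_m(H))=(6-\lambda(w)+o(1))m\qquad\text{and}\qquad\av(G_m(H))=(6-\lambda(w')+o(1))m.$$
\end{lemma}

\begin{proof}
A \emph{gap} is a subpath, with at least one edge, of one of the two paths from $y$ to $z$. A subtree containing $y$ and $z$ contains the whole cycle except for the edges and inner vertices of exactly one gap. If that gap has $j$ inner vertices, the subtree has order $6m-j+O(k)$. A gap belongs to $4^k$ such subtrees if $v$ is one of its inner vertices, and to $4^kw$ otherwise.

A path of length $L$ has $L-j$ subpaths with $j+1$ edges, for $0\le j<L$. So it has $L^2/2+O(L)$ subpaths with at least one edge, and these have $L^3/6+O(L^2)$ inner vertices in total. The gaps without $v$ as an inner vertex lie in three paths of lengths $4m$, $m$ and $m$. There are thus $9m^2+O(m)$ of them, with $11m^3+O(m^2)$ inner vertices in total. There are $m^2$ other gaps, with $\sum_{i,j=1}^m(i+j-1)=m^3$ inner vertices in total.

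The mean order of the subtrees containing $y$ and $z$ is therefore
$$6m-\frac{11w\,m^3+m^3}{9w\,m^2+m^2}+o(m)=(6-\lambda(w)+o(1))m.$$
There are $\Theta(4^km^2)$ such subtrees. Only $O(2^km^2)$ subtrees miss $y$ or $z$, so including them changes the mean by $o(m)$.

For connected sets the count is the same with $w'$ in place of $w$, except that the $6m$ gaps without inner vertices all correspond to the full cycle. This affects only the error terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:means}]
For the first part, let $G=G_m(K_2)$ and let $e$ be the edge of the attached $K_2$. Then $G/e=G_m(K_1)$. We have $w=2$ for $K_2$ and $w=1$ for $K_1$, so Lemma~\ref{lem:cycle} gives
$$\mu(G/e)-\mu(G)=\left(\tfrac{23}{19}-\tfrac65+o(1)\right)m=\left(\tfrac1{95}+o(1)\right)m.$$
For the second part, let $G=G_m(K_3)$. A vertex of a triangle lies in $6$ subtrees and in $4$ connected sets. Hence
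$$\av(G)-\mu(G)=\left(\tfrac{67}{55}-\tfrac{45}{37}+o(1)\right)m=\left(\tfrac4{2035}+o(1)\right)m.$$
In both cases $n=(6+o(1))m$, which gives the stated constants.
\end{proof}

\section{Conclusion}\label{sec:conc}

Theorem~\ref{thm:LY} also has consequences for the uniform distribution on subtrees. The following is the simplest one.

\begin{proposition}
Let $u$ and $v$ be distinct vertices of a connected graph without bridges. Then more than half of the subtrees containing $v$ also contain $u$.
\end{proposition}

\begin{proof}
Suppose that $a$ of these subtrees contain $u$ and $b$ do not. With all weights other than $x_u$ equal to $1$, we have $P(G,v;\mathbf x)=ax_u+b$. By Theorem~\ref{thm:LY}, the root $-b/a$ has modulus less than $1$.
\end{proof}

For graphs without bridges, Theorem~\ref{thm:roots} shows that all subtree roots have modulus less than $2$. We have not been able to obtain the unit disk for $S(G;x)$ itself, because our networks need a fixed root.

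\begin{problem}
Do all subtree roots of every $2$-connected graph lie in the closed unit disk?
\end{problem}

This would be best possible, since $S(C_n;x)=n(x+\cdots+x^n)$. It would also imply that $\mu(G)\ge\frac{n+1}2=\mu(C_n)$ for every $2$-connected graph of order $n$.

Finally, Theorem~\ref{thm:means} does not decide the conjecture from~\cite{CJW} that every connected graph with a cycle has an edge on a cycle whose deletion lowers the mean subtree order.

\end{document}
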